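\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\CI{\mathcal C^\infty}
\newcommand\CIc{\mathcal C^\infty_c}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cV{\mathcal V}
\newcommand\pa{\partial}
\newcommand\ind{\operatorname{ind}}
\newcommand\rank{\operatorname{rank}}
\newcommand\supp{\operatorname{supp}}
\newcommand\St{\operatorname{St}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\GL{\operatorname{GL}}

\begin{document}
\title[Boundary conditions with shifts]
{Fredholm boundary conditions with shifts for arbitrary elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

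\begin{abstract}
Every elliptic differential operator of order $m$ on a compact manifold with
boundary, of dimension at least two, has a Fredholm boundary condition which
at each boundary point is a linear relation between the derivatives of order
less than $m$ at finitely many boundary points. If the boundary is connected
these points can be taken arbitrarily close together. The obstruction of
Atiyah and Bott to local boundary conditions therefore does not survive
arbitrarily small shifts of the argument. The index can be prescribed, the
problem can be made uniquely solvable when unique continuation holds, and in
even dimensions one scalar condition is enough. The proof combines cobordism
invariance for the Calder\'on bundle itself, in the K-theory of
pseudodifferential operators with shifts, with an absorption property of
shifts which almost commute with all symbols.
\end{abstract}
\maketitle

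\tableofcontents

\section*{Introduction}
\renewcommand{\theequation}{\arabic{equation}}

Let $D\in\Diff^m(X;E,F)$, $m\ge1$, be an elliptic differential operator on a
compact connected manifold $X$ of dimension $n+1\ge2$, with non-empty boundary
$Y$. We show that $D$ always has a Fredholm boundary condition of the form
\begin{equation}\label{B}
(Bu)(y)=\sum_{j=1}^{j_0} b_j(y)\,(Q_ju)(\varphi_j(y)),\qquad y\in Y.
\end{equation}
Here $Q_j\in\Diff^{m-1}(X;E,\bbC)$, $\varphi_j$ is a diffeomorphism from an
open set $U_j\subset Y$ onto an open subset of $Y$, and
$b_j\in\CIc(U_j;\bbC^k)$. More precisely, given $s_0\ge m$, the operator $B$
can be chosen so that
\begin{equation}\label{DB}
(D,B):H^s(X;E)\longrightarrow H^{s-m}(X;F)\oplus H^{s-m+\frac12}(Y;\bbC^k)
\end{equation}
is Fredholm, with any prescribed index, for all $s\in[m,s_0]$. There is no
topological hypothesis, no stabilization of $D$ and no loss of derivatives.
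The number $k$ of conditions is the classical one, $\frac12m\rank E$, when
$\dim X$ is odd, and it is arbitrary when $\dim X$ is even. If $Y$ is
connected, the $\varphi_j$ can be required to move points by less than any
given $\epsilon>0$. This is Theorem~\ref{main}. In Theorem~\ref{inv} we show
that \eqref{DB} can be made an isomorphism under a unique continuation
hypothesis. For instance, for the chiral Dirac operator or the signature
operator on an even-dimensional manifold there is a problem
\begin{equation}\label{dirac}
Du=f,\qquad \sum_j\big\langle b_j(y),u(\varphi_j(y))\big\rangle=g(y),
\end{equation}
with a single scalar boundary condition, which has a unique solution
$u\in H^1$ for every $f\in L^2$ and $g\in H^{1/2}$.

The background is the discovery by Atiyah and Bott \cite{AB} that these
operators have no local elliptic boundary conditions. The Cauchy data of the
decaying solutions of the model equation at the boundary form a vector bundle
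$V$ over the cosphere bundle $S^*Y$, the Calder\'on bundle. A
Shapiro--Lopatinskii condition is an isomorphism from $V$ to a bundle lifted
from $Y$, and the class of $V$ in $K^0(S^*Y)$ modulo the image of $K^0(Y)$
obstructs its existence. The obstruction is non-zero for $\bar\pa$ on a disc
and for the chiral Dirac and signature operators. See \cite{BDT} for its
interpretation in K-homology.

Index theory on manifolds with boundary has developed largely in response to
this obstruction. Atiyah, Patodi and Singer \cite{APS} impose a spectral
projection, so that the boundary data lie in the range of a pseudodifferential
projection rather than in the sections of a bundle. This was extended to
general operators by Seeley \cite{See} and Schulze \cite{Sch}, and to families
of Dirac operators by Melrose and Piazza \cite{MP}. Melrose and Rochon
\cite{MR} place the boundary at infinity and show that every elliptic family
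of symbols is realized by an invertible family of cusp pseudodifferential
operators. Their result is a form of the cobordism invariance of the index,
and rests on the weak contractibility of a group of cusp smoothing
perturbations of the identity. In each of these approaches the obstruction is
avoided by introducing an integral operator along the boundary. Our result
shows that, for a single differential operator, no integral operator is
needed.

Conditions relating the values of the solution at different points go back to
Carleman \cite{Car} and to Bitsadze and Samarskii \cite{BS}; see \cite{Sku}.
For a given group of shifts there is a well developed theory of Fredholm
criteria \cite{AL,BNSS}, recently extended to partial actions \cite{ESS}. The
closest earlier existence result known to us is due to Savin and Sternin
\cite{SS1}. They study boundaries which are finite coverings, and give a
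non-local Fredholm problem for the signature operator when the boundary has a
suitable reflection symmetry. For fibred boundaries they find that an analogue
of the Atiyah--Bott obstruction remains \cite{SS2}. In these works the
geometry of the shifts is given in advance. Here it is constructed, and no
symmetry of $Y$ or of $D$ is assumed.

The proof takes place in the following algebra. If $Z$ and $Z'$ are closed
$n$-manifolds, a \emph{shift} from $Z$ to $Z'$ is an operator
$b\varphi^*:u\mapsto b\cdot(u\circ\varphi)$, where $\varphi$ is a
diffeomorphism from an open set $U\subset Z'$ onto an open subset of $Z$ and
$b\in\CIc(U)$. A \emph{shift matrix} is a matrix whose entries are finite sums
of shifts. Let $\cA(Z',Z)$ consist of the finite sums of products $AR$, with
$A\in\Psi^0(Z')$ and $R$ a shift, taken modulo operators which map $H^s$ to
$H^{s+1}$ for all $s$. A \emph{symbol}, meaning a smooth matrix function on a
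cosphere bundle, is identified with the class of any of its quantizations. Let
$V$ and $V'$ be bundles over $S^*Z$ and $S^*Z'$, given as the ranges of
idempotent symbols $p$ and $p'$. We call them \emph{equivalent} if there are
matrices $T=p'Tp$ and $T'=pT'p'$ over $\cA$ with
\begin{equation}\label{equiv}
T'T=p,\qquad TT'=p'.
\end{equation}
Isomorphic bundles are equivalent, but equivalence is much coarser than
isomorphism.

We first show that the Calder\'on bundle is stably equivalent to a trivial
bundle. As in \cite{MR}, the reason is that $Y$ is a boundary, but the
conclusion concerns the bundle and not just an index. The stabilization is
then removed, and at the same time the pseudodifferential coefficients are
eliminated. For this, part of the Cauchy data of the solution is set aside to
carry auxiliary unknowns. The equation $Du=0$ imposes a pseudodifferential
relation on these unknowns, and that relation is used to produce all the
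coefficients. Several of the devices are borrowed. The excision argument is
that of the relative index theorem \cite{GL,Bun}, the use of Morse functions
comes from the theory of cutting and pasting \cite{KKNO}, the linearization is
Higman's trick \cite{Hig}, and the absorption is adapted from Cuntz's
treatment of properly infinite projections \cite{Cun}. That locally
contracting maps produce such projections is familiar from \cite{AD,LS}.

Two limitations should be noted. We treat one operator, not a family over a
base as in \cite{MR}. Also, the operator \eqref{B} depends on the upper bound
$s_0$ for the Sobolev order. If pseudodifferential coefficients are allowed
then one condition works for all $s$, by Theorem~\ref{allorders}.

Shifts which almost commute with all symbols are constructed in
Section~\ref{small}. In Section~\ref{paste} we compute invariants of bundles
over the boundary by cutting and pasting, and in Section~\ref{cald} this is
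applied to the Calder\'on bundle. The resulting stable equivalence is
linearized in Section~\ref{lin}, the existence theorem is proved in
Section~\ref{fred}, and unique solvability is treated in Section~\ref{uniq}.
The standard facts used about $\cA$ and the Calder\'on projector are collected
in the Appendix.

\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Small shifts}\label{small}

Fix a metric on $Y$ and a compact interval $I\subset\bbR$. For a matrix $T$
over $\cA=\cA(Y,Y)$, let $\|T\|$ be the supremum over $s\in I$ of the
essential norm of $T$ on $H^s(Y)$. For a symbol this is the supremum norm. For
families depending on a parameter $\delta>0$, we write $T\simeq T'$ if
$\|T-T'\|\to0$ as $\delta\to0$. Set $a^\pm(y,\xi)=a(y,\pm\xi)$.

\begin{lemma}\label{isom}
Given signs $\varepsilon_1,\dots,\varepsilon_K$, there are, for all small
$\delta$, finite sums of shifts $v_\alpha$ and $v'_\alpha$,
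$1\le\alpha\le K$, which move points by at most $3\delta$, have norms bounded
independently of $\delta$, and satisfy
\begin{equation}\label{cuntz}
v'_\alpha v_\alpha=1,\qquad v'_\alpha v_\beta=0\quad(\alpha\ne\beta)
\end{equation}
exactly. For each fixed symbol $a$, the product $v'_\alpha av_\beta$ is a
symbol and
\begin{equation}\label{comm}
v_\alpha a\simeq a^{\varepsilon_\alpha}v_\alpha,\qquad
v'_\alpha a\simeq a^{\varepsilon_\alpha}v'_\alpha .
\end{equation}
If $H$ is a subbundle of a trivial bundle over $Y$, there are also shift
matrices acting on sections of $H$ which move points by at most $3\delta$,
satisfy \eqref{cuntz} exactly, and are $\simeq v_\alpha$ and
$\simeq v'_\alpha$ on such sections.
\end{lemma}

\begin{proof}
Let $\{y_i\}$ be a maximal $\delta$-separated set and $U_i=B(y_i,2\delta)$.
Choose real $\chi_i\in\CIc(U_i)$ with $\sum\chi_i^2=1$. Put $\lambda=1/(20K)$
and, in normal coordinates $w$ at $y_i$, define
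\[
\psi_{i\alpha}(w)=\frac{\alpha\delta}{4K}(1,0,\dots,0)
+\varepsilon_\alpha\lambda w,\qquad w\in U_i.
\]
The sets $\psi_{i\alpha}(U_i)\subset B(y_i,\delta/2)$ are pairwise disjoint.
Set
\[
v_\alpha u=\sum_i(\chi_iu)\circ\psi_{i\alpha}^{-1},\qquad
v'_\alpha f=\sum_i\chi_i\cdot(f\circ\psi_{i\alpha}).
\]
Then \eqref{cuntz} holds, and $v'_\alpha av_\beta$ is a symbol by
pseudolocality. The Jacobians are comparable to $\lambda^n$, so disjointness
of the images and the Cauchy--Schwarz inequality bound $v_\alpha$ and
$v'_\alpha$ on $L^2$, uniformly in $\delta$.

Let $A$ be a pseudodifferential operator of order $\mu$ with principal symbol
$a$. Since the images are disjoint, there is a single operator $A_\alpha$
whose symbol is the push-forward of $a$ under $\psi_{i\alpha}$ near
$\psi_{i\alpha}(\supp\chi_i)$, for every $i$. On these sets the push-forward
equals $a(y,\varepsilon_\alpha\lambda\xi)+O(\delta)|\xi|^\mu$. Using a convex
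combination, we may arrange that the symbol of $A_\alpha$ has this form
everywhere. By \eqref{rule},
\[
v_\alpha A=A_\alpha v_\alpha,\qquad Av'_\alpha=v'_\alpha A_\alpha
\]
modulo operators of order $\mu-1$. Take for $A$ the powers of
$\Lambda=(1+\Delta)^{1/2}$. Modulo compact operators,
$\Lambda^sv_\alpha\Lambda^{-s}$ and $\Lambda^sv'_\alpha\Lambda^{-s}$ are then
products of $v_\alpha$ and $v'_\alpha$ with symbols which are bounded
uniformly in $\delta$ and $s\in I$. This bounds the norms. The case $\mu=0$
gives \eqref{comm}.

For the last statement, use the same formulae in a trivialization of $H$ over
each $U_i$, taken from a fixed finite atlas. This changes $v_\alpha$ by a
factor on the left, and $v'_\alpha$ by a factor on the right, which is a
matrix function on $Y$ within $O(\delta)$ of the identity.
\end{proof}

\section{Cutting and pasting}\label{paste}

Bundles are allowed to have different ranks on different components. By a
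\emph{pasting invariant} in dimension $d\ge1$ we mean a collection of
homomorphisms $J(Z,\cdot)$ from $K^0(S^*Z)$ to a fixed abelian group, one for
each closed $d$-manifold $Z$, which is additive under disjoint union and has
two further properties. First, for every finite covering
$\varpi:\tilde Z\to Z$,
\begin{equation}\label{cover}
J(\tilde Z,\varpi^*x)=J(Z,x\otimes\varpi_*\bbC).
\end{equation}
In particular $J$ is invariant under diffeomorphisms. Second, suppose that
$Z_1$ and $Z_2$ are each divided into two parts $Z_i^\pm$ by a closed
hypersurface, possibly empty. Suppose that collars of the two hypersurfaces
are identified, respecting the sides, and that bundles $V_i$ over $S^*Z_i$ are
identified over the collars. If $(Z_{ij},V_{ij})$ is obtained by joining
$Z_i^-$ to $Z_j^+$, we require
\begin{equation}\label{exc}
J(Z_1,V_1)+J(Z_2,V_2)=J(Z_{12},V_{12})+J(Z_{21},V_{21}).
\end{equation}

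In \eqref{exc} one may suppose that the $V_i$ are the ranges of projections
which agree over a smaller collar. Indeed, let $e_i$ embed $V_i$ in a trivial
bundle and let $\rho$ be a cut-off supported in the collar and equal to $1$
near the hypersurface. Then use the embeddings $(e_1,\rho e_2)$ and
$(\rho e_1,e_2)$.

The classes of pairs $(Z,V)$, $\dim Z=n$, under the equivalence \eqref{equiv}
form a monoid under disjoint union. Write $[Z,V]$ for the element defined in
its Grothendieck group.

\begin{lemma}\label{isinv}
The class $[Z,V]$ defines a pasting invariant in dimension $n$.
\end{lemma}

\begin{proof}
The pairs $(Z\sqcup Z,V\sqcup V')$ and $(Z,V\oplus V')$ are equivalent, so
$[Z,\cdot]$ extends to a homomorphism on $K^0(S^*Z)$.

For a covering, embed $\varpi_*\bbC$ in a trivial bundle. By a partition of
unity, the identification $\CI(\tilde Z)=\CI(Z;\varpi_*\bbC)$ and its inverse
are shift matrices. By \eqref{rule} they intertwine $\varpi^*a$ and $a$ for
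every scalar symbol $a$ on $Z$. This gives \eqref{cover}.

For \eqref{exc}, let $\vartheta$ be a smooth function of the collar variable
which is $0$ near the negative end and $\pi/2$ near the positive end. Extend
it by these constants to all four manifolds. The map
\[
(u_1,u_2)\longmapsto(u_1\cos\vartheta+u_2\sin\vartheta,\
-u_1\sin\vartheta+u_2\cos\vartheta)
\]
is a well defined shift matrix from $Z_1\sqcup Z_2$ to
$Z_{12}\sqcup Z_{21}$. Its inverse is the opposite rotation, and it
intertwines the projections.
\end{proof}

For a manifold $M$ of dimension $d+1$, let $\St(M)$ be the bundle of pairs
$(\nu,\xi)$, where $\nu\in S_x^*M$ and $\xi$ is a ray in the dual of
$\ker\nu$. Given a metric, this is the bundle of orthonormal pairs of
covectors. The cosphere bundle of a co-oriented hypersurface is a subset of
$\St(M)$; boundaries will be co-oriented outwards. The model fibre $\St_0$ of
$\St(M)$ is identified with $S^*\bbS^d$ by regarding $\nu$ as a point of the
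sphere. So a pasting invariant defines
\[
\theta:K^0(\St_0)\longrightarrow\text{(the value group of $J$)},\qquad
\theta(x)=J(\bbS^d,x).
\]
This is invariant under $\operatorname{O}(d+1)$, which acts through
diffeomorphisms of $\bbS^d$. Hence, if $M$ is connected and
$\zeta\in K^0(\St(M))$, the value $\theta(\zeta_x)$ on the restriction to a
fibre depends neither on $x$ nor on the frame at $x$.

\begin{proposition}\label{morse}
If $M$ is a compact connected manifold of dimension $d+1$, $J$ is a pasting
invariant in dimension $d$ and $\zeta\in K^0(\St(M))$, then
\[
J(\pa M,\zeta|_{\pa M})=\chi(M)\,\theta(\zeta_x).
\]
\end{proposition}

\begin{proof}
We may take $\zeta$ to be a bundle. Choose a Morse function $f$ with distinct
critical values and with $\pa M$, if non-empty, as its top level, which is
regular. Choose a metric which is Euclidean in the Morse charts, and
co-orient the regular levels $Z_c$ by $df$. The gradient flow and parallel
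transport in $\zeta$ show that $J(Z_c,\zeta)$ is constant between critical
values.

In the chart at a critical point $x$ of index $i$ we have
$f=c-|w'|^2+|w''|^2$. We may suppose that there $\zeta$ and its connection are
pulled back from $\St_0$. For small $\epsilon$ and $\eta$ write
\[
Z_{c\pm\epsilon}=P_\pm\cup A_\pm,\qquad
P_\pm=\{f=c\pm\epsilon,\ |w'||w''|\le\eta\}.
\]
The flow identifies $A_-$ with $A_+$, together with the bundles over them.
Near their common boundary with $P_\pm$ this identification takes place inside
the chart. So the pieces $P_\pm$, their bundles and the identification of
their collars depend only on $i$, $\zeta_x$, $\epsilon$ and $\eta$.

Let $Z'_\pm$ be the corresponding levels in any other situation with the same
$i$ and $\zeta_x$. Applying \eqref{exc} to $Z_{c+\epsilon}$ and $Z'_-$ gives
\[
J(Z_{c+\epsilon})+J(Z'_-)=J(Z_{c-\epsilon})+J(Z'_+).
\]
Thus the jump of $J$ at the critical value is a function $\theta_i(\zeta_x)$
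of the index and of the fibre bundle, read in the frame of the chart. Clearly
$\theta_0=\theta$.

For $0\le i\le d$ there is a Morse function on the shell
$\{1\le|w|\le2\}\subset\bbR^{d+1}$, equal to $|w|$ near the boundary and with
values in $(1,2)$ inside, which has exactly two critical points, of indices
$i$ and $i+1$. Pull back a bundle from $\St_0$ to $\St(\bbR^{d+1})$ and use
positively oriented Morse charts. The two boundary spheres have the same
invariant, and $\GL^+(d+1,\bbR)$ is connected, so $\theta_i+\theta_{i+1}=0$.
Hence $\theta_i=(-1)^i\theta$, and summation over the critical points of $f$
gives the result.
\end{proof}

\begin{proposition}\label{sphere}
For any pasting invariant in dimension $d$, $\theta=0$ if $d$ is odd, and
$\theta(x)=\rank(x)\,\theta(1)$ if $d$ is even.
\end{proposition}

\begin{proof}
If $d=1$, let $\varpi:\bbS^1\to\bbS^1$ have degree $2$. Then $\varpi^*$ is the
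identity on $K^0(S^*\bbS^1)$ and $\varpi_*\bbC$ is trivial of rank $2$. So
\eqref{cover} gives $\theta=2\theta$.

Let $d\ge3$ be odd. Proposition~\ref{morse} for $M=\bbR P^{d+1}$, which has
$\chi=1$, gives $\theta(1)=0$. The space $\St_0$ is obtained from the fibre
$\bbS^{d-1}=\{\nu=\text{const}\}$ by attaching cells of the odd dimensions $d$
and $2d-1$. So $K^0(\St_0)$ injects into $K^0(\bbS^{d-1})$.

Let $M$ be the disc bundle of $\mathcal O(-2)$ over $\bbC P^{(d-1)/2}$, with
boundary $\bbR P^d$. It is a complex manifold, so it has a half-spinor bundle,
on which $ic(\nu)c(\xi)$ acts as an involution for each orthonormal pair. Let
$\zeta\in K^0(\St(M))$ be the class of the $+1$ eigenbundle minus its rank. By
\cite{ABS} it restricts to a generator of $\tilde K^0(\bbS^{d-1})$. Hence the
classes of rank zero in $K^0(\St_0)$ are the multiples of $x_0=\zeta_x$. A
reflection fixing $\nu$ takes $x_0$ to $-x_0$, so $2\theta(x_0)=0$.

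For the covering $\varpi:\bbS^d\to\pa M$ we have $\varpi^*\zeta=\pm x_0$,
since this holds on a fibre. Moreover $\varpi_*\bbC$ is the restriction of the
bundle $G=\bbC\oplus\mathcal O(-1)$ on $M$. By \eqref{cover} and
Proposition~\ref{morse},
\[
\pm\theta(x_0)=J(\pa M,\zeta\otimes G)=\chi(M)\,\theta(2x_0)=0.
\]
This completes the odd case.

Now let $d$ be even. Since $K^1_c(T^*\bbS^d)=0$, every class in
$K^0(S^*\bbS^d)$ is lifted from $\bbS^d$. So every class of rank zero is the
extension by zero of an element of $K_c^0(S^*\bbR^d)$, where
$\bbR^d=\bbS^d\setminus\{\infty\}$. We must show that $\theta$ vanishes on
these.

For a closed manifold $Z$ of dimension $d-1$, with a metric, consider the open
sets
\begin{align*}
O_Z&=\{(t,z;\tau,\xi)\in S^*(\bbR\times Z);\ \tau>0\}\cong\bbR\times T^*Z,\\
O'_Z&=O_Z\cap\{\xi\ne0\}\cong\bbR^2\times S^*Z.
\end{align*}
Regard $\bbR$ as an open subset of $\bbS^1$. The Bott isomorphism
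$K^0(S^*Z)\cong K_c^0(O'_Z)$, followed by extension by zero, gives
$\Delta:K^0(S^*Z)\to K^0(S^*(\bbS^1\times Z))$. We claim that
\[
J'(Z,x)=J(\bbS^1\times Z,\Delta x)
\]
is a pasting invariant in dimension $d-1$. The map $\Delta$ does not depend on
the metric, and it commutes with pull-back under coverings and with
multiplication by bundles on $Z$. This gives \eqref{cover}. If $b$ is a Bott
projection on $\bbR^2$, equal to a constant $b_\infty$ outside a compact set,
then
\[
\Delta[p]=[p\otimes b+(1-p)\otimes b_\infty]-[1\otimes b_\infty].
\]
Choosing the projections $p_i$ and the metrics to agree on the collars, we
obtain \eqref{exc}. By the odd case, $J'(\bbS^{d-1},\cdot)=0$.

Take $Z=\bbS^{d-1}$. The map $K_c^0(O'_Z)\to K_c^0(O_Z)$ is onto. Indeed the
next map in the exact sequence is restriction to the zero section of $T^*Z$.
It vanishes because the zero section can be pushed to infinity along a
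nowhere vanishing $1$-form on the odd-dimensional sphere. Identify
$\bbR\times Z$ with $\bbR^d\setminus0$ by $(t,z)\mapsto e^tz$. Then
\[
O_Z=\{(w,\eta)\in\bbR^d\times\bbS^{d-1};\ w\cdot\eta>0\}\subset S^*\bbR^d.
\]
The complement is a bundle of closed half-spaces, which has no K-theory with
compact supports. So $K_c^0(O_Z)\to K_c^0(S^*\bbR^d)$ is an isomorphism.

It remains to see that a compactly supported class on $S^*(\bbR\times Z)$ has
the same invariant in $\bbS^1\times Z$ as in $\bbS^d$. Write it as
$[e]-[e_\infty]$, where the idempotent $e$ equals the constant $e_\infty$ for
$|t|\ge t_0$. Apply \eqref{exc} to $(\bbS^1\times Z,e)$ and
$(\bbS^d,e_\infty)$, cut along $|t|=t_0+1$. The recombined pairs are
$(\bbS^d,e)$ and $(\bbS^1\times Z,e_\infty)$, as required.
\end{proof}

\section{The Calder\'on bundle}\label{cald}

Choose a collar with normal variable $t\ge0$, over which $E$ is a product.
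Embed $T^*Y$ isometrically in $Y\times\bbR^{N_1}$ and $E|_Y$ in
$Y\times\bbC^{N_2}$. The exterior derivative on $Y$ then acts on vector-valued
functions and can be iterated. Define
\[
\Gamma u=\Big((-id_Y)^{m-1-j}D_t^ju\big|_Y\Big)_{0\le j<m}\in\CI(Y;\bbC^N).
\]
Each component is the boundary value of a differential operator of order
$m-1$. For $(y,\xi)\in S^*Y$ let $V(y,\xi)\subset\bbC^N$ be the space of
vectors
\begin{equation}\label{V}
\big(\xi^{\otimes(m-1-j)}\otimes D_t^ju(0)\big)_{0\le j<m},\qquad
\sigma_m(D)(y;\xi,D_t)u=0,
\end{equation}
where $u(t)$ decays as $t\to+\infty$. This is the Calder\'on bundle. Let $p$
be the orthogonal projection onto $V$, and let $\bar V(y,\xi)=V(y,-\xi)$,
which is the range of $p^-$.

The symbol of $D$ is a homogeneous polynomial. So the substitution
$t\mapsto-t$ shows that $\bar V(y,\xi)$ consists of the vectors \eqref{V} for
which $u$ decays as $t\to-\infty$. Therefore
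\begin{equation}\label{split}
V\cap\bar V=0,\qquad V+\bar V=\bigoplus_{j<m}\xi^{\otimes(m-1-j)}\otimes E.
\end{equation}
If $n\ge2$ the fibres of $S^*Y$ are connected, so $V$ has rank
$\frac12m\rank E$.

Let $S$ be a complex Clifford module for $\bbR^{N_1}$, so large that the
bundle $H=(E|_Y\otimes S)^m$ has a nowhere vanishing section $h$. Choose a
bundle map $h':H\to\bbC$ with $h'h=1$. Clifford multiplication by the tensor
factors, together with the projection onto $E$, defines a bundle map
$\beta_0:\bbC^N\otimes S\to H$ over $Y$. Put
\[
W=(V\otimes S)\oplus(\bar V\otimes S)\subset(\bbC^N\otimes S)^2,\qquad
\beta(x_+,x_-)=\beta_0(x_++x_-).
\]
Since $c(\xi)$ is invertible, \eqref{split} shows that $\beta$ restricts to an
isomorphism from $W$ to the lift of $H$. Denote the inverse by
\begin{equation}\label{kappa}
\kappa:H\longrightarrow W.
\end{equation}
The important point is that $\beta$ does not depend on $\xi$, although
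$\kappa$ does. The same letters will be used for direct sums of copies of
$\beta$ and $\kappa$.

Call an integer $k\ge1$ \emph{admissible} if $n$ is odd, or $\chi(X)=0$, or
$k=\frac12m\rank E$. Indices are computed using a fixed pseudodifferential
projection $\Pi$ with symbol $p$, as explained in the Appendix.

\begin{proposition}\label{stable}
If $k$ is admissible and $r\in\bbZ$, then for some $l$ there is an equivalence
\[
T:V\oplus H^l\longrightarrow\bbC^k\oplus H^l
\]
of index $r$.
\end{proposition}

\begin{proof}
For an orthonormal pair $(\nu,\xi)$ at $x\in X$, take the solutions of
$\sigma_m(D)(x,\xi+\nu D_t)u=0$ which decay as $t\to-\infty$. By ellipticity
they form a bundle $\zeta$ over $\St(X)$, and $\zeta|_Y\cong V$. By
Lemma~\ref{isinv} and Proposition~\ref{morse},
\[
[Y,V]=\chi(X)\,\theta(\zeta_x),\qquad[Y,\bbC^k]=\chi(X)\,k\,\theta(1).
\]
These are equal by Proposition~\ref{sphere}. So there are a closed
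$n$-manifold $Z$ and a bundle $G$ over $S^*Z$, with an equivalence $T_0$ from
$(Y,V)\sqcup(Z,G)$ to $(Y,\bbC^k)\sqcup(Z,G)$. After adding a complement we
may suppose that $G$ is trivial.

Cover $Z$ by finitely many coordinate balls, identify each with a ball in $Y$,
and choose a subordinate partition $\sum\chi_i^2=1$. Sending $u$ to the
collection of the transplanted functions $\chi_iu$, multiplied by $h$, gives a
shift matrix $e:\CI(Z;G)\to\CI(Y;H^l)$. It has a left inverse $e'$ which is
also a shift matrix. Then
\[
T_1=(1\oplus e)T_0(1\oplus e')+0\oplus(1-ee')
\]
is an equivalence from $V\oplus H^l$ to $\bbC^k\oplus H^l$.

There is an elliptic matrix $A$ of order $0$ and index $1$ on $Y$, obtained
from the Bott symbol over a coordinate ball. Let $K$ be its size. By
Lemma~\ref{isom} there are shift matrices $e:\CI(Y;\bbC^K)\to\CI(Y)$ and $e'$
with $e'e=1$. Then $1+e(A-1)e'$ is invertible in $\cA$ and has index $1$, by
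\eqref{xy}. Composing $T_1$ with a power of this element, acting on the first
component of $\bbC^k$, gives $T$.
\end{proof}

\section{Linearization}\label{lin}

Let $\Omega\subset Y\times Y$ be an open symmetric neighbourhood of the
diagonal. Call it \emph{connecting} if any two points of $Y$ are joined by a
finite chain in which consecutive pairs lie in $\Omega$. This is automatic if
$Y$ is connected. A shift $b\varphi^*$ is \emph{$\Omega$-small} if
$(y,\varphi(y))\in\Omega$ for all $y\in\supp b$. The same term is applied to
sums and matrices of such shifts, and to boundary operators \eqref{B}. From
now on $\Omega$ is a fixed connecting neighbourhood.

Write $\kappa h=(x_+,x_-)$. The map $\xi\mapsto-\xi$ interchanges $V$ and
$\bar V$, and so interchanges $x_+$ and $x_-$. Hence $x_+-x_-$ is odd in
$\xi$, and it vanishes nowhere by \eqref{split}. Choose a component of it
which is not identically zero. This is a scalar symbol
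\begin{equation}\label{omega}
\omega=\ell\kappa h,
\end{equation}
where $\ell$ is a constant linear form. It is odd in $\xi$, and
$\omega(y_0,\cdot)\ne0$ for some $y_0\in Y$.

\begin{lemma}\label{dense}
The subalgebra generated by $\omega$ and the $\Omega$-small shifts is dense in
$\cA$ for the seminorm $\|\cdot\|$.
\end{lemma}

\begin{proof}
The subalgebra contains every shift $b\varphi^*$. To see this, use a partition
of unity to reduce to the case that $b$ is supported very near a point $y$.
Join $y$ to $\varphi(y)$ by an $\Omega$-chain, and write the germ of $\varphi$
as a composite of germs of diffeomorphisms, one for each step. Inserting
cut-offs expresses $b\varphi^*$ as a product of $\Omega$-small shifts.

It therefore suffices to show that the scalar symbols in the subalgebra are
uniformly dense in $C(S^*Y)$. They form an algebra containing $\CI(Y)$, so by
a partition of unity it is enough to check density on each fibre $S_y^*Y$.
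Conjugate $\omega$ by shifts taking $y$ to $y_0$. This shows that the
restrictions to the fibre include all the functions
$\xi\mapsto\omega(y_0,L\xi)$, where $L:T_y^*Y\to T_{y_0}^*Y$ is any linear
isomorphism and $\omega$ is extended with homogeneity $0$.

Consider the closed unital algebra generated by these functions. It separates
antipodal points because $\omega(y_0,\cdot)$ is odd and non-zero. It separates
all other pairs because $\omega(y_0,\cdot)$ is not constant and
$\GL(n,\bbR)$ is transitive on pairs of independent vectors. It is invariant
under $\operatorname{O}(n)$, so it is the closed span of a collection of full
spaces of spherical harmonics, and hence is stable under complex conjugation.
The Stone--Weierstrass theorem completes the proof.
\end{proof}

The term \emph{$I$-Fredholm}, used next, is defined in the Appendix. It means
Fredholm uniformly for Sobolev orders in $I$, with constant index.

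\begin{proposition}\label{linear}
If $k$ is admissible and $r\in\bbZ$, there are an integer $l$ and an
$\Omega$-small shift matrix $R$ such that
\[
\tilde R=R\circ(1\oplus\kappa):V\oplus H^l\longrightarrow\bbC^k\oplus H^l
\]
is $I$-Fredholm of index $r$.
\end{proposition}

\begin{proof}
Take an equivalence $T:V\oplus H^{l_0}\to\bbC^k\oplus H^{l_0}$ from
Proposition~\ref{stable}. By Lemma~\ref{dense} it can be approximated by a
matrix $T_1$, with values in $\bbC^k\oplus H^{l_0}$, whose entries are
polynomials in $\omega$ and $\Omega$-small shifts. If the approximation is
close enough, $T_1$ is $I$-Fredholm of index $r$ on $V\oplus H^{l_0}$.

Evaluate each monomial in $T_1u$ one factor at a time, and list all the scalar
intermediate results as $z=(z_1,\dots,z_{l_1})$. Then
\begin{equation}\label{prog}
z=L_0u+(L_1+L_2\omega)z,\qquad T_1u=M_0u+(M_1+M_2\omega)z,
\end{equation}
where the $L_i$ and $M_i$ are $\Omega$-small shift matrices, and $L_1$ and
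$L_2$ are strictly lower triangular. For a section $x$ of $H^{l_1}$ define
\[
\tilde R(u,x)=\begin{pmatrix}
M_0u+(M_1h'+M_2\ell\kappa)x\\[2pt]
x-h\big(L_0u+(L_1h'+L_2\ell\kappa)x\big)
\end{pmatrix}.
\]
The lower right block is the identity minus a strictly lower triangular
matrix, so it is invertible. If the second row vanishes then $x=hz$, and by
\eqref{omega} $z$ solves the first equation in \eqref{prog}. The first row is
then $T_1u$. Thus the Schur complement of the lower right block is $T_1$, and
$\tilde R$ is $I$-Fredholm of index $r$.

Finally, every $H$-valued variable $x$, including the last $l_0$ components of
$u$, equals $\beta\kappa x$, and $\beta$ is a bundle map over $Y$. So
$\tilde R$ has the stated form with $l=l_0+l_1$.
\end{proof}

\section{Fredholm boundary conditions}\label{fred}

It remains to remove the auxiliary summand $H^l$, and with it the symbol
$\kappa$.

\begin{proposition}\label{absorb}
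If $k$ is admissible and $r\in\bbZ$, there is an $\Omega$-small shift matrix
$B_0:\CI(Y;\bbC^N)\to\CI(Y;\bbC^k)$ such that $B_0p:V\to\bbC^k$ is
$I$-Fredholm of index $r$.
\end{proposition}

\begin{proof}
Fix $R$ and $l$ from Proposition~\ref{linear}, and write $H$ and $W$ in place
of $H^l$ and $W^l$. Thus $W$ is a direct sum of copies of $V$ and $\bar V$,
and its projection $p_W$ is a direct sum of copies of $p$ and $p^-$. We apply
Lemma~\ref{isom} three times, with the same parameter $\delta$. All the
operators obtained have norms bounded independently of $\delta$.

First take one index $\alpha$ for each summand of $W$, with sign $+$ for a
copy of $V$ and sign $-$ for a copy of $\bar V$. Set
$ix=\sum v_\alpha x_\alpha$ and $i'f=(v'_\alpha f)_\alpha$. Then
\begin{equation}\label{ii}
i'i=1,\qquad ip_W\simeq pi,\qquad i'p\simeq p_Wi'.
\end{equation}
Hence the maps
\[
\iota=pi\kappa:H\longrightarrow V,\qquad\iota'=\beta i'p:V\longrightarrow H
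\]
satisfy $\iota'\iota\simeq1$.

Next, take one index for each component of a trivial bundle containing $H$.
The same construction, followed by inclusion as the first component of
$\bbC^k$, gives shift matrices $g:H\to\bbC^k$ and $g':\bbC^k\to H$ with
$g'g=1$ exactly.

Last, take two indices with sign $+$. This gives scalar operators
$v,v',w,w'$, and their versions $v_H,v'_H,w_H,w'_H$ on sections of $H$. The
operator
\[
q=1-v_Hv'_H-w_Hw'_H
\]
is an idempotent. For a given Sobolev order in $I$, let $\cH$ be the space of
sections of $H$ and $\cV$ the range of $\Pi$. Then
$\cH=v_H\cH\oplus w_H\cH\oplus q\cH$.

For $(e,e')$ equal to $(\iota,\iota')$ or to $(g,g')$, define
\begin{align*}
\Phi_ef&=\big(f-e(1-v'_H)e'f,\ w'_He'f,\ qe'f\big),\\
\Phi'_e(f,x,z)&=f-e(1-v_H)e'f+ew_Hx+ez,\qquad x\in\cH,\ z\in q\cH.
\end{align*}
If $e'e=1$, direct substitution shows that these maps are inverse to each
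other. So $\Phi'_g$ is an isomorphism. Since $\iota'\iota\simeq1$, both
composites of $\Phi_\iota$ and $\Phi'_\iota$ are $\simeq1$. So for small
$\delta$ the map
\[
\Phi_\iota:\cV\longrightarrow\cV\oplus\cH\oplus q\cH
\]
is Fredholm, with a parametrix whose essential norm is bounded independently
of $\delta$ and of the Sobolev order.

Its index is zero. To see this, compose $\Phi_\iota\oplus1_{\cH}$ with the
isomorphism $(f,x,z,x')\mapsto(f,w_Hx+z+v_Hx')$ onto $\cV\oplus\cH$. The
result is
\[
1+(\iota\oplus1)(G-1)(\iota'\oplus1),\qquad
G=\begin{pmatrix}v'_H&0\\1-v_Hv'_H&v_H\end{pmatrix}.
\]
By \eqref{xy} it has the same index as $1+(G-1)(\iota'\iota\oplus1)\simeq G$.
But $G$ is invertible on $\cH\oplus\cH$, with the uniformly bounded inverse
$\left(\begin{smallmatrix}v_H&1-v_Hv'_H\\0&v'_H\end{smallmatrix}\right)$.

It follows that, for small $\delta$,
\begin{equation}\label{tB}
\tilde B=\Phi'_g\,(\tilde R\oplus1_{q\cH})\,\Phi_\iota:V\longrightarrow\bbC^k
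\end{equation}
is $I$-Fredholm of index $r$, with a bound on its parametrices which is
independent of $\delta$.

We now check that $\kappa$ cancels from \eqref{tB}. The operators $v'$ and
$w'$ commute with every fixed symbol up to $\simeq$, and
$\kappa\beta p_W=p_W$. With \eqref{ii} this gives
\[
\iota(1-v'_H)\iota'\simeq i(1-v')i'p,\qquad
\kappa w'_H\iota'\simeq w'i'p,\qquad q\iota'=q\beta i'p.
\]
Since $\tilde R=R\circ(1\oplus\kappa)$, we conclude that
$\tilde B\simeq B_0p$, where
\[
B_0f=\Phi'_g\Big(R\big(f-i(1-v')i'f,\ w'i'f\big),\ q\beta i'f\Big).
\]
So for small $\delta$ the operator $B_0p$ is $I$-Fredholm of index $r$. Every
factor in $B_0$ is a shift matrix. The factor $R$ occurs at most once in each
term, and the graphs of its shifts, over the supports of their coefficients,
form a compact subset of $\Omega$. The remaining factors move points by
$O(\delta)$. Hence $B_0$ is $\Omega$-small for small $\delta$.
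\end{proof}

\begin{theorem}\label{main}
Let $D$ be an elliptic differential operator of order $m\ge1$ on a compact
connected manifold $X$, of dimension at least $2$, with non-empty boundary
$Y$. Let $k\ge1$ be arbitrary if $\dim X$ is even or $\chi(X)=0$, and let
$k=\frac12m\rank E$ otherwise. Then for every $s_0\ge m$, every integer $r$
and every connecting neighbourhood $\Omega$ of the diagonal in $Y\times Y$,
there is an $\Omega$-small boundary operator \eqref{B} such that \eqref{DB} is
Fredholm of index $r$ for all $s\in[m,s_0]$.
\end{theorem}

\begin{proof}
Take $I=[\frac12,s_0-m+\frac12]$ and $B=B_0\Gamma$, with $B_0$ from
Proposition~\ref{absorb}. This has the form \eqref{B}. By Lemma~\ref{reduce}
the operator \eqref{DB} is Fredholm, and its index differs from that of $B_0p$
by a constant which does not depend on $B_0$ or $s$. The index of $B_0p$ can
be chosen freely.
\end{proof}

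The argument also gives an exact statement in $\cA$.

\begin{theorem}\label{allorders}
With $D$ and $k$ as in Theorem~\ref{main}, the Calder\'on bundle is equivalent
to $\bbC^k$. Consequently there is a boundary operator, of the form \eqref{B}
except that each term is composed on the left with a matrix in $\Psi^0(Y)$,
for which \eqref{DB} is Fredholm for all $s\ge m$, with constant index and
smooth null space.
\end{theorem}

\begin{proof}
Repeat the proof of Proposition~\ref{absorb} with the equivalence $T$ of
Proposition~\ref{stable} in place of $\tilde R$. By Lemma~\ref{isom},
$\iota'\iota$ is a symbol, and for small $\delta$ it is an automorphism of the
lift of $H$. Replace $\iota'$ by $(\iota'\iota)^{-1}\iota'$. Then $\Phi_\iota$
and $\Phi'_\iota$ are exactly inverse over $\cA$, so \eqref{tB} is an
equivalence from $V$ to $\bbC^k$. Compose it with $\Gamma$ and apply
Lemma~\ref{reduce}. The parametrix on the boundary has remainders of order
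$-1$, so elements of the null space have smooth Cauchy data and are smooth.
\end{proof}

\section{Invertible case}\label{uniq}

A solution of $Du=0$ with vanishing Cauchy data lies in the null space of
every problem \eqref{DB}. A smooth solution of $D^*v=0$ with vanishing Cauchy
data annihilates the range. For $\Omega=Y\times Y$, the next result says that
these are the only obstructions to unique solvability.

\begin{theorem}\label{inv}
In the situation of Theorem~\ref{main}, suppose that $D^*v=0$ has no non-zero
smooth solution with vanishing Cauchy data. Suppose also that, for every
non-zero solution $u\in H^m(X;E)$ of $Du=0$ and every $y\in Y$, there is a
point $y'$ in the support of the Cauchy data of $u$ with $(y,y')\in\Omega$.
Then there is an $\Omega$-small boundary operator \eqref{B} for which
\eqref{DB} is an isomorphism for all $s\in[m,s_0]$.
\end{theorem}

\begin{proof}
Start with the operator $B$ constructed for Theorem~\ref{main} with $r=0$. The
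$I$-Fredholm property on the range of the Calder\'on projector is stable, so
adding a small multiple of one more term of the form \eqref{B} leaves
\eqref{DB} Fredholm of index $0$ for all $s\in[m,s_0]$. It suffices to make
the null space trivial for $s=m$.

Suppose that it contains $u\ne0$. Since the index is $0$, there is a non-zero
pair $(v,\phi)\in L^2(X;F)\oplus H^{-1/2}(Y;\bbC^k)$ annihilating the range.
If $\phi=0$ then $v$ annihilates the range of $D$, contrary to the first
hypothesis. So some component $\phi_1$ of $\phi$ has a point $y$ in its
support. Choose $y'$ as in the second hypothesis. There are
$Q\in\Diff^{m-1}(X;E,\bbC)$ and $b\in\CI(Y)$, supported in arbitrarily small
neighbourhoods of $y'$ and $y$ respectively, such that
$f=(Qu)|_Y\in H^{1/2}$ and $b\phi_1\in H^{-1/2}$ are both non-zero.

Use coordinates centred at $y$ and $y'$, and let $\varphi_c$ be translation by
$c$ in these coordinates. The continuous function
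$c\mapsto\langle b\phi_1,f\circ\varphi_c\rangle$ is, up to a reflection, the
convolution of two non-zero distributions with small compact supports. Their
Fourier transforms are entire, so it is non-zero for some small $c$. Thus
there is an $\Omega$-small operator $B'$, of the form \eqref{B} with one term,
such that $\langle\phi,B'u\rangle\ne0$.

For small $\epsilon$, the null space of $(D,B+\epsilon B')$ is isomorphic to
that of a finite matrix $\epsilon M+O(\epsilon^2)$. Here $M$ is the map
induced by $B'$ from the null space of $(D,B)$ to its cokernel. Since
$M\ne0$, the dimension of the null space decreases for small $\epsilon\ne0$.
Finitely many such steps complete the proof.
\end{proof}

\begin{corollary}
Let $D$ be an operator of Dirac type on a compact connected manifold of even
dimension with non-empty connected boundary, and let $\epsilon>0$. Then there
is a scalar boundary condition as in \eqref{dirac}, with
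$\operatorname{dist}(y,\varphi_j(y))<\epsilon$ on $\supp b_j$, for which the
problem has a unique solution $u\in H^1(X;E)$ for every $f\in L^2(X;F)$ and
$g\in H^{1/2}(Y)$. In odd dimensions at least $3$ the same holds with
$\frac12\rank E$ scalar conditions.
\end{corollary}

\begin{proof}
By unique continuation for operators of Dirac type \cite[Chapter 8]{BW}, a
solution of $Du=0$ or $D^*v=0$ which vanishes on a non-empty open subset of
$Y$ is zero. So Theorem~\ref{inv} applies.
\end{proof}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix: Shift algebra}

Shifts are bounded on all Sobolev spaces, and a composite of shifts is a
shift. Suppose that $A\in\Psi^\mu(Z)$ and $A'\in\Psi^\mu(Z')$ satisfy
$\sigma(A')(z,d\varphi^t\xi)=\sigma(A)(\varphi(z),\xi)$ for $z$ near
$\supp b$. By pseudolocality and the coordinate invariance of the principal
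symbol \cite[Section 18.1]{Hor},
\begin{equation}\label{rule}
b\varphi^*A-A'b\varphi^*:H^{s}(Z)\longrightarrow H^{s-\mu+1}(Z')
\quad\text{for all }s.
\end{equation}
In particular the spaces $\cA(Z',Z)$ are closed under composition. We give
$H^s(Y)$ the norm $\|\Lambda^su\|_{L^2}$. The essential norm of an operator of
order $0$ is then the supremum of the norm of its symbol. By interpolation,
$\|T\|$ is finite for every $T\in\cA$.

Fix a projection $\Pi\in\Psi^0(Y;\bbC^N)$ with symbol $p$. To $V$ we associate
the range of $\Pi$ in $H^s$, and to a bundle over $Y$ the space of its $H^s$
sections. A matrix over $\cA$ between direct sums of such bundles acts between
the associated spaces, modulo compact operators. We call it \emph{$I$-Fredholm}
if it is Fredholm for each $s\in I$, with index independent of $s$, and has
parametrices whose essential norms are bounded for $s\in I$. An equivalence is
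$I$-Fredholm, since it has a parametrix with remainders of order $-1$. The
property and the index are stable under perturbations which are small in
$\|\cdot\|$, the allowed size depending only on the bound for the
parametrices.

We also use the fact that, for bounded operators $x$ and $y$ between Hilbert
spaces, $1+xy$ is Fredholm if and only if $1+yx$ is, and then
\begin{equation}\label{xy}
\ind(1+xy)=\ind(1+yx).
\end{equation}

Finally we recall the results of Calder\'on and Seeley \cite{See66,See}; see
also \cite[Section 20.1]{Hor}. Let $s\ge m$, and let $\mathcal N_s$ be the
null space of $D$ on $H^s(X;E)$. Define the normalized Cauchy data by
\[
\gamma u=\big(\Lambda_E^{m-1-j}D_t^ju|_Y\big)_{0\le j<m}
\in H^{s-m+\frac12}(Y;E^m),
\]
where $\Lambda_E$ is invertible, of order $1$ and with symbol $|\xi|$. Then
the following hold.
\begin{enumerate}
\item The range of $D:H^s\to H^{s-m}$ is closed and of finite codimension. Its
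annihilator is the space of smooth solutions of $D^*v=0$ with vanishing Cauchy
data.
\item The null space of $\gamma$ on $\mathcal N_s$ is a finite dimensional
space of smooth sections, independent of $s$.
\item The space $\gamma\mathcal N_s$ is the range in $H^{s-m+1/2}$ of a
projection $C\in\Psi^0(Y;E^m)$. The symbol of $C$ projects onto the Cauchy
data of the decaying solutions of $\sigma_m(D)(y;\xi,D_t)u=0$.
\end{enumerate}

\begin{lemma}\label{reduce}
Let $B_0$ be a matrix whose entries are finite sums of products of operators
in $\Psi^0(Y)$ with shifts, and let $B=B_0\Gamma$. Then \eqref{DB} is Fredholm
if and only if $B_0$ is Fredholm on the range of $\Pi$ in $H^{s-m+1/2}$. The
difference of the two indices is independent of $B_0$ and $s$.
\end{lemma}

\begin{proof}
By (1), the operator \eqref{DB} is Fredholm if and only if $B$ is Fredholm on
$\mathcal N_s$, and the indices differ by the codimension of the range of $D$.
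Write $\Gamma=\Gamma_0\gamma$, with $\Gamma_0\in\Psi^0(Y;E^m,\bbC^N)$. By (2)
and (3) we may replace $B$ on $\mathcal N_s$ by $B_0\Gamma_0$ on the range of
$C$, changing the index by a constant. By \eqref{V}, the symbol of $\Gamma_0$
maps the range of $\sigma(C)$ isomorphically onto $V$. So $(1-\Pi)\Gamma_0C$
is compact, and $\Pi\Gamma_0$ is Fredholm from the range of $C$ to the range
of $\Pi$, with index independent of $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} C.~Anantharaman-Delaroche, \emph{Purely infinite $C^*$-algebras
arising from dynamical systems}, Bull. Soc. Math. France \textbf{125} (1997),
199--225.

\bibitem{AL} A.~Antonevich and A.~Lebedev, \emph{Functional differential
equations. I. $C^*$-theory}, Longman, Harlow, 1994.

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The index problem for manifolds
with boundary}, Differential Analysis (Bombay Colloquium, 1964), Oxford Univ.
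Press, 1964, 175--186.

\bibitem{ABS} M.~F. Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules},
Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral
asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc.
\textbf{77} (1975), 43--69.

\bibitem{BNSS} A.~Baldare, V.~E. Nazaikinskii, A.~Yu. Savin and E.~Schrohe,
\emph{$C^*$-algebras of transmission problems and elliptic boundary value
problems with shift operators}, Mat. Zametki \textbf{111} (2022), 692--716.

\bibitem{BDT} P.~Baum, R.~G. Douglas and M.~E. Taylor, \emph{Cycles and
relative cycles in analytic K-homology}, J. Differential Geom. \textbf{30}
(1989), 761--804.

\bibitem{BS} A.~V. Bitsadze and A.~A. Samarskii, \emph{On some simple
generalizations of linear elliptic boundary problems}, Dokl. Akad. Nauk SSSR
\textbf{185} (1969), 739--740.

\bibitem{BW} B.~Booss-Bavnbek and K.~P. Wojciechowski, \emph{Elliptic boundary
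problems for Dirac operators}, Birkh\"auser, Boston, 1993.

\bibitem{Bun} U.~Bunke, \emph{A K-theoretic relative index theorem and
Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem{Car} T.~Carleman, \emph{Sur la th\'eorie des \'equations int\'egrales
et ses applications}, Verh. Internat. Math.-Kongr. Z\"urich \textbf{1} (1932),
138--151.

\bibitem{Cun} J.~Cuntz, \emph{K-theory for certain $C^*$-algebras}, Ann. of
Math. \textbf{113} (1981), 181--197.

\bibitem{ESS} E.~Ewert, A.~Yu. Savin and E.~Schrohe, \emph{Elliptic boundary
value problems and partial group actions}, arXiv:2605.29750.

\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and
the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES
\textbf{58} (1983), 83--196.

\bibitem{Hig} G.~Higman, \emph{The units of group-rings}, Proc. London Math.
Soc. \textbf{46} (1940), 231--248.

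\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial
differential operators. III}, Springer, Berlin, 1985.

\bibitem{KKNO} U.~Karras, M.~Kreck, W.~D. Neumann and E.~Ossa, \emph{Cutting
and pasting of manifolds; SK-groups}, Publish or Perish, Boston, 1973.

\bibitem{LS} M.~Laca and J.~Spielberg, \emph{Purely infinite $C^*$-algebras
from boundary actions of discrete groups}, J. Reine Angew. Math. \textbf{480}
(1996), 125--139.

\bibitem{MP} R.~B. Melrose and P.~Piazza, \emph{Families of Dirac operators,
boundaries and the $b$-calculus}, J. Differential Geom. \textbf{46} (1997),
99--180.

\bibitem{MR} R.~B. Melrose and F.~Rochon, \emph{Families index for
pseudodifferential operators on manifolds with boundary}, Int. Math. Res. Not.
(2004), no.~22, 1115--1141.

\bibitem{SS1} A.~Yu. Savin and B.~Yu. Sternin, \emph{Index defects in the
theory of non-local boundary value problems and the $\eta$-invariant},
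arXiv:math/0108107.

\bibitem{SS2} A.~Yu. Savin and B.~Yu. Sternin, \emph{Boundary value problems
on manifolds with fibered boundary}, arXiv:math/0207179.

\bibitem{Sch} B.-W. Schulze, \emph{An algebra of boundary value problems not
requiring Shapiro--Lopatinskij conditions}, J. Funct. Anal. \textbf{179}
(2001), 374--408.

\bibitem{See66} R.~T. Seeley, \emph{Singular integrals and boundary value
problems}, Amer. J. Math. \textbf{88} (1966), 781--809.

\bibitem{See} R.~T. Seeley, \emph{Topics in pseudo-differential operators},
Pseudo-Differential Operators (C.I.M.E., Stresa, 1968), Cremonese, Rome, 1969,
167--305.

\bibitem{Sku} A.~L. Skubachevskii, \emph{Elliptic functional differential
equations and applications}, Birkh\"auser, Basel, 1997.

\end{thebibliography}
\end{document}
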